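# A Short Proof of the Minimax Bound for Multi-Band Covariance Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haghighatshoar, Barzegar Khalilsarai and Caire bounded the extent to which the uplink covariance matrix of a uniform linear array leaves its downlink covariance matrix undetermined. For $M$ antennas and oversampling factor $\varrho$, their bound is $C(\sin(\frac{\pi\varrho}{2})\,g)^{2M}$, where $g\in[1,2]$ is an entropy factor depending on the probing point. We give a short, non-asymptotic proof that uses only the roots of a quadratic and Euler's beta integral. The proof gives an explicit constant and shows that the factor $g$ can be dropped.

## I. Introduction

Consider a base station with a *uniform linear array* (ULA) of $M$ antennas, operating in *frequency division duplexing* (FDD) mode. It can estimate a user's channel covariance in the *uplink* (UL) from pilots, but it needs the covariance in the *downlink* (DL) for beamforming. If the angular *power spread function* (PSF) is the same in both bands, the two matrices consist of samples of one band-limited function on two different lattices. Passing from UL to DL is then an interpolation problem.

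The main theorem of Haghighatshoar, Barzegar Khalilsarai and Caire [1] bounds the worst-case error of this interpolation. Their proof expands a solution of the Chebyshev differential equation in a power series, and bounds the tail of the series and its derivative. It then finds the growth of the coefficients from Stirling's formula and a Riemann-sum limit, and treats real and imaginary parts separately. Cavalcante, Miretti and Stańczak [2] later gave Hilbert-space bounds for general arrays, expressed through a Gram matrix rather than an explicit rate.

For band-limited signals of finite energy, the problem is older. Slepian [3] studied the geometric rate of one-step prediction. Landau [4] proved exponentially accurate recovery on intervals that contain the sampling window and extend beyond it; see the account in [5].

The closest work in method is that of Huang and Zhang [5]. They find sharp finite-energy rates in the central sampling cell and in the first cell beyond the data, and they also recover Landau's range. They write the target as a Stieltjes integral and approximate its kernel using Chebyshev polynomials on an interval. A rational map then transfers the construction to a circular arc. We use the same kernel device, which is classical for powers and Markov functions [6], [7].

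### A. Contribution

We prove the theorem of [1], in a stronger form, in two steps carried out directly on the arc:

1. The roots of a quadratic give a polynomial that is small on the arc and large on the negative real axis.
2. Division by this polynomial inside Euler's integral bounds all fractional moments at once.

The entire proof is in Sections IV and V. It needs no differential equation, series, asymptotic estimate, or splitting into real and imaginary parts. The contribution is this short argument; the kernel device and the appearance of $\sin(\frac{\pi\varrho}{2})$ as a rate belong to the works above. Section VI, which the proof does not use, examines how the constant depends on $\varrho$.

### B. Notation

We write $j=\sqrt{-1}$ and $[M]=\{0,\dots,M-1\}$. Complex powers are principal values. Throughout, $M\ge1$, $\varrho\in(0,1)$, and

$$
N=2M-1,\qquad \eta=\sin\frac{\pi\varrho}{2},\qquad c=\cos\frac{\pi\varrho}{2},\qquad \mathcal A=\{e^{j\phi}:|\phi|\le\pi\varrho\}.
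$$

## II. Problem Statement

In the normalization of [1], a PSF is a probability measure $\gamma$ on $[-1,1]$, with Fourier transform

$$
\check\gamma(x)=\int_{-1}^1 e^{j\pi\xi x}\,\gamma(d\xi).
$$

The UL and DL covariance matrices are Hermitian Toeplitz. Their first columns are $(\check\gamma(k\varrho))_{k\in[M]}$ and $(\check\gamma(k\varrho/\nu))_{k\in[M]}$, where $\nu$ is the ratio of the UL to the DL carrier frequency. This leads to the following question.

**Problem 1.** How accurately do the values $\check\gamma(k\varrho)$, $k\in[M]$, determine $\check\gamma(s)$ at a point $s\in[0,M\varrho]$? ◊

## III. Summary of the Results

### A. Basic Setup

Let $\Gamma_\gamma$ be the set of probability measures $\mu$ on $[-1,1]$ with $\check\mu(k\varrho)=\check\gamma(k\varrho)$ for all $k\in[M]$. Let $\mathcal G$ be the union of the graphs of their transforms over $[0,M\varrho]$. The *width* of $\mathcal G$ at $s$ is

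$$
w_{\mathcal G}(s)=\sup_{\mu_1,\mu_2\in\Gamma_\gamma}|\check\mu_1(s)-\check\mu_2(s)|\le 2 .
$$

With $h_2$ the binary entropy function, put

$$
g(\alpha)=2^{\,1-h_2((1+\alpha)/2)},\qquad \alpha\in[0,1].
$$

The proof uses only that $g\ge1$.

### B. Main Result and Algorithmic Implications

**Theorem 1.** For every probability measure $\gamma$ on $[-1,1]$ and every $s\in[0,M\varrho]$,

$$
w_{\mathcal G}(s)\le \frac{8}{c}\,\eta^{2M-1}. \tag{1}
$$

In particular, with $C=16/\sin(\pi\varrho)$,

$$
w_{\mathcal G}(s)\le\min\Big\{C\Big(\sin\big(\tfrac{\pi\varrho}{2}\big)\,g\big(\tfrac{s}{M\varrho}\big)\Big)^{2M},\,2\Big\}. \tag{2}
$$

Inequality (2) is Theorem 1 of [1]. Its constant is universal in the sense specified at the end of the proof there: it does not depend on $M$, $s$ or $\gamma$. The estimates in [1] also depend on $\varrho$, and Section VI shows that this is unavoidable.

By (1), any PSF that reproduces the exact UL covariance gives all DL entries with $k\le M\nu$ up to an exponentially small error, for every fixed $\varrho<1$. The additional condition $\eta\,g(\frac{k}{M\nu})<1$ in the algorithm of [1] is therefore not needed for exact data. Like the theorem of [1], this statement does not address noise in the UL estimate.

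## IV. A Chebyshev-Type Polynomial on the Arc

The polynomial below is a transformed Chebyshev polynomial. Up to scaling and an additive constant, it is the classical Faber polynomial of $\mathcal A$, which is used for a related purpose in [8]. We verify directly the properties that we need.

**Proposition 1.** There is a polynomial $Q$ of degree at most $N$ such that

$$
|Q(z)|\le2\eta^N\quad(z\in\mathcal A),\qquad Q(-t)\ge\max(1,t)^N\quad(t>0).
$$

*Proof.* Let $A,B$ be the roots of

$$
X^2-(1-z)X-\eta^2z,
$$

and put $Q=A^N+B^N$. The power sums $Q_n=A^n+B^n$ satisfy $Q_0=2$, $Q_1=1-z$ and $Q_{n+1}=(1-z)Q_n+\eta^2zQ_{n-1}$. Hence $Q$ is a polynomial in $z$ of degree at most $N$.

For $z=e^{j\phi}\in\mathcal A$, checking sum and product shows that the roots are

$$
e^{j\phi/2}\Big(-j\sin\tfrac\phi2\pm\sqrt{\eta^2-\sin^2\tfrac\phi2}\Big).
$$

The square root is real, so both have modulus $\eta$.

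For $z=-t$, the quadratic equals $(X-1)(X-t)-c^2t$, which is negative at $X=\max(1,t)$. So its roots are real, and the larger one exceeds $\max(1,t)$. The other is positive, because their product is $\eta^2t$. ∎

## V. Bound on the Width of the Graph

### A. Fractional Moments

We use Euler's integral

$$
z^{-b}=\frac{\sin\pi b}{\pi}\int_0^\infty\frac{t^{-b}}{z+t}\,dt,\qquad 0<b<1,\quad z\in\mathbb C\setminus(-\infty,0]. \tag{3}
$$

For $z=1$ this is the beta integral [9, (5.12.3) and (5.5.3)]. It extends to $z>0$ by scaling, and to the slit plane by analyticity.

**Proposition 2.** Let $\tau$ be a complex measure on $\mathcal A$, of total variation at most $2$, that annihilates all polynomials of degree less than $N$. Then

$$
\Big|\int z^a\,\tau(dz)\Big|\le\frac8c\,\eta^N\qquad\text{for all } a\in[0,N].
$$

*Proof.* By continuity we may assume that $a$ is not an integer. Write $a=m-b$, with an integer $1\le m\le N$ and $0<b<1$. For $z=e^{j\phi}\in\mathcal A$ and $t>0$,

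$$
|z+t|\ge\operatorname{Re}\big(e^{-j\phi/2}(z+t)\big)=(1+t)\cos\tfrac\phi2\ge c\max(1,t). \tag{4}
$$

The polynomial $z^m-(-t)^mQ(z)/Q(-t)$ has degree at most $N$ and vanishes at $z=-t$. Its quotient by $z+t$ is therefore annihilated by $\tau$, that is,

$$
\int\frac{z^m}{z+t}\,\tau(dz)=\frac{(-t)^m}{Q(-t)}\int\frac{Q(z)}{z+t}\,\tau(dz).
$$

Multiply (3) by $z^m$ and integrate against $\tau$; by (4), Fubini's theorem applies. Since $\sin\pi b=|\sin\pi a|$, we obtain

$$
\int z^a\,\tau(dz)=(-1)^m\,\frac{|\sin\pi a|}{\pi}\int_0^\infty\frac{t^a}{Q(-t)}\int\frac{Q(z)}{z+t}\,\tau(dz)\,dt. \tag{5}
$$

Proposition 1 and (4) now give

$$
\Big|\int z^a\,\tau(dz)\Big|
\le\frac{4\eta^N}{c}\,\frac{|\sin\pi a|}{\pi}\int_0^\infty\frac{t^a\,dt}{\max(1,t)^{N+1}}
=\frac{4\eta^N}{c}\,\frac{|\sin\pi a|}{\pi}\Big(\frac1{a+1}+\frac1{N-a}\Big).
$$

Finally, $|\sin\pi a|\le\pi|a-k|$ for every integer $k$. Taking $k=-1$ and $k=N$ bounds the right side by $8\eta^N/c$. ∎

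### B. Proof of Theorem 1

Let $\mu_1,\mu_2\in\Gamma_\gamma$. Let $\tau$ be the image of the measure $e^{-j\pi\varrho(M-1)\xi}(\mu_1-\mu_2)(d\xi)$ under $\xi\mapsto e^{j\pi\varrho\xi}$. It lives on $\mathcal A$ and has total variation at most $2$. For every real $x$,

$$
\int z^{x+M-1}\,\tau(dz)=\check\mu_1(x\varrho)-\check\mu_2(x\varrho).
$$

The right side vanishes for $x\in[M]$, and by complex conjugation also for $-x\in[M]$. Thus $\tau$ annihilates $1,z,\dots,z^{N-1}$.

Proposition 2 with $a=s/\varrho+M-1\in[M-1,N]$ gives (1). Then (2) follows from $2\eta c=\sin(\pi\varrho)$, $g\ge1$ and $w_{\mathcal G}\le2$. ∎

## VI. Dependence on the Oversampling Factor

The constant in (2) is large when $\varrho$ is near $0$ or $1$. The growth near $1$ can be removed, but the growth near $0$ cannot.

**Proposition 3.** For every $M\ge1$ and $\varrho\in(0,1)$:

**1.** $w_{\mathcal G}(s)\le16\,\eta^{2M-1}$ for all $\gamma$ and all $s\in[0,M\varrho]$.

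**2.** $w_{\mathcal G}(M\varrho)\ge4c\,\eta^{2M-1}$ for some $\gamma$.

By part 1, (2) also holds with $C=16/\eta\le16/\varrho$. By part 2 and $g(1)=2$, any valid constant satisfies $C\ge4^{1-M}\cot(\frac{\pi\varrho}{2})$. So (2) is false for a constant independent of $\varrho$, even at fixed $M$, and the order $1/\varrho$ is optimal. Part 2 also shows that the exponential rate in (1) is attained at the edge of the window.

*Proof of part 1.* If $c\ge\frac12$, use (1). If $c<\frac12$ and $(M-1)c^2<1$, then

$$
\eta^N=(1-c^2)^{M-1/2}\ge e^{-\frac43(M-\frac12)c^2}\ge e^{-3/2}>\tfrac18,
$$

and $w_{\mathcal G}\le2$ suffices.

In the remaining case, $ac^2\ge1$ for all $a\in[M-1,N]$. Let $A$ be the larger root at $z=-t$ in Proposition 1, and put $D=\sqrt{(1-t)^2+4c^2t}$. Then $Q(-t)\ge A^N$, and $|z+t|\ge D$ on $\mathcal A$. The positive numbers $A-1$ and $A-t$ have sum $D$ and product $c^2t$. Hence $A\le1+D$ and $A/t\ge1+c^2/D$. Bernoulli's inequality yields

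$$
D\,(A/t)^a\ge D+ac^2\ge A,
\qquad\text{so}\qquad
\frac{t^a}{A^ND}\le A^{a-N-1}\le\max(1,t)^{a-N-1}.
$$

For non-integer $a$, the modulus of (5) is therefore at most

$$
4\eta^N\,\frac{|\sin\pi a|}{\pi}\Big(1+\frac1{N-a}\Big)\le8\eta^N.
$$

Integer $a$ follows by continuity, and we conclude as in Section V-B.

*Proof of part 2.* We use Chebyshev's alternation argument. Define $\phi_0>\dots>\phi_N$ in $[-\pi\varrho,\pi\varrho]$ by $\sin(\phi_i/2)=\eta\cos(i\pi/N)$. Real trigonometric polynomials of degree less than $M$ form a space of dimension $N$. So there are real weights $\sigma_i$ with $\sum|\sigma_i|=2$ and $\sum\sigma_ip(\phi_i)=0$ for every such polynomial $p$.

The choice $p(\phi)=\prod_{l\ne i,i+1}\sin\frac{\phi-\phi_l}{2}$ has the same nonzero sign at $\phi_i$ and $\phi_{i+1}$, so the weights alternate in sign. The choice $p=1$ shows that their positive and negative parts, placed at the points $\phi_i/(\pi\varrho)$, are probability measures $\gamma$ and $\mu$. By construction $\mu\in\Gamma_\gamma$.

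Let $T_N(y)=2^{N-1}y^N+\cdots$ be the Chebyshev polynomial, which is odd, and put

$$
P(\phi)=\cos\tfrac\phi2\;T_N\big(\eta^{-1}\sin\tfrac\phi2\big).
$$

Then $P(\phi_i)=(-1)^i\cos(\phi_i/2)$, and $P(\phi)$ equals $\pm\frac12\eta^{-N}\sin M\phi$ plus a trigonometric polynomial of degree less than $M$. Therefore

$$
|\check\gamma(M\varrho)-\check\mu(M\varrho)|\ge\Big|\sum_i\sigma_i\sin M\phi_i\Big|
=2\eta^N\sum_i|\sigma_i|\cos\tfrac{\phi_i}2\ge4c\,\eta^N. \qquad ∎
$$

## VII. Conclusion

The minimax bound of [1] follows from one polynomial division inside Euler's integral. This argument treats the whole probing window at once, gives an explicit constant, and removes the entropy factor. With exact UL data, any fixed $\varrho<1$ gives exponentially accurate interpolation throughout the window.

## References

[1] S. Haghighatshoar, M. Barzegar Khalilsarai, and G. Caire, "Multi-band covariance interpolation with applications in massive MIMO," arXiv:1801.03714, 2018.

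[2] R. L. G. Cavalcante, L. Miretti, and S. Stańczak, "Error bounds for FDD massive MIMO channel covariance conversion with set-theoretic methods," in *Proc. IEEE GLOBECOM*, 2018; arXiv:1804.08461.

[3] D. Slepian, "Prolate spheroidal wave functions, Fourier analysis, and uncertainty—V: The discrete case," *Bell Syst. Tech. J.*, vol. 57, 1978.

[4] H. J. Landau, "Extrapolating a band-limited function from its samples taken in a finite interval," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[5] W. Huang and H. Zhang, "Sharp rates for optimal recovery of bandlimited functions from localized oversampling," arXiv:2611.11461, 2026.

[6] M. Revers, "Extremal polynomials and entire functions of exponential type," arXiv:1801.05008, 2018.

[7] B. Beckermann, J. Bisch, and R. Luce, "On the rational approximation of Markov functions, with applications to the computation of Markov functions of Toeplitz matrices," arXiv:2106.05098, 2021.

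[8] L. Demanet and N. Nguyen, "The recoverability limit for superresolution via sparsity," arXiv:1502.01385, 2015.

[9] F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark, Eds., *NIST Handbook of Mathematical Functions*. Cambridge University Press, 2010.
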